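\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\title{A short proof of the shotgun assembly thresholds\\ for random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{fact}{Fact}

\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\bP}{\mathbb{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}
\newcommand{\Gnp}{\mathcal G(n,p)}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Johnston, Kronenberg, Roberts and Scott found, for every $r\ge3$, the thresholds at which the random graph $\Gnp$ loses and regains the property of being determined by its balls of radius $r$. We give a short, self-contained proof of their result, covering the full ranges of $p$ and all $3\le r=o(\log n)$. Reconstruction above the second threshold follows at every radius from one estimate on the degrees of the neighbours of a vertex. The matching lower bound at radius $3$ follows by counting.
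\end{abstract}

\section{Introduction}

How far must each vertex of a graph be able to see before their views, taken together, determine the graph? This is the \emph{shotgun assembly problem}. It takes its name from a method of DNA sequencing, and was posed for random graphs by Mossel and Ross~\cite{MR}.

The \emph{$r$-ball} (or \emph{$r$-neighbourhood}) $N_r^G(v)$ of a vertex $v$ is the subgraph of $G$ induced on the vertices within distance $r$ of $v$, rooted at $v$. Isomorphisms of balls must preserve the root. Two graphs $G$ and $H$ \emph{have the same $r$-balls} if some bijection $\phi:V(G)\to V(H)$ satisfies $N_r^G(v)\simeq N_r^H(\phi(v))$ for all $v$. We call $G$ \emph{$r$-reconstructible} if this forces $H\simeq G$.

Johnston, Kronenberg, Roberts and Scott~\cite{JKRS} showed that, for each $r\ge3$, the Erd\H os--R\'enyi graph $\Gnp$ passes through two phase transitions as $p$ grows: with high probability it is first $r$-reconstructible, then not, and then $r$-reconstructible again. Our purpose is to give a simpler proof of this result. It has two cases, which we state with the (unoptimised) constants that our argument provides.

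\bigskip\noindent{\em Radius 3:}
Mossel and Ross~\cite{MR} proved that $3$-balls suffice when $np=\omega(\log^2n)$. The true threshold is smaller by a factor of $(\log\log n)^3$.

\begin{theorem}[\cite{JKRS}]\label{thm:3}
Let $\alpha=10^{-6}$ and $\beta=1000$. With high probability, $G\in\Gnp$ is
\begin{enumerate}[label=(\roman*)]
\item $3$-reconstructible if $p=o(n^{-7/6})$;
\item not $3$-reconstructible if $p=\omega(n^{-7/6})$ and $p\le\alpha\frac{\log^2n}{n(\log\log n)^3}$;
\item $3$-reconstructible if $p\ge\beta\frac{\log^2n}{n(\log\log n)^3}$.
\end{enumerate}
\end{theorem}

\bigskip\noindent{\em Radius 4 or more:}
Here the second transition occurs when $np$ has order $(\log n)/r$, and $r$ is allowed to depend on $n$.

\begin{theorem}[\cite{JKRS}]\label{thm:4}
Let $\alpha=1/4$, $\beta=100$ and $4\le r=o(\log n)$. With high probability, $G\in\Gnp$ is
\begin{enumerate}[label=(\roman*)]
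\item $r$-reconstructible if $p=o(n^{-\frac{2r+1}{2r}})$;
\item not $r$-reconstructible if $p=\omega(n^{-\frac{2r+1}{2r}})$ and $p\le\alpha\frac{\log n}{rn}$;
\item $r$-reconstructible if $p\ge\beta\frac{\log n}{rn}$.
\end{enumerate}
\end{theorem}

For $r=4$, independent work of Gaudio, R\'acz and Sridhar~\cite{GRS} gives reconstruction once $np\ge(1+\delta)\log n$. At the other extreme, when $np$ is constant, the critical radius was found asymptotically by Ding, Jiang and Ma~\cite{DJM}.

We do not consider radii $1$ and $2$. Bounds for these appear in \cite{GM,JKRS}, and the second transitions have been located up to polylogarithmic factors by Huang and Tikhomirov~\cite{HT} and by Chen~\cite{Chen} respectively.

\bigskip
Section~\ref{sec:disc} explains the ideas and their origins, and lists the standard estimates that we need. In Section~\ref{sec:main} we deduce both theorems from a sequence of lemmas, three of which are proved in Section~\ref{sec:props}.

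\section{Discussion and definitions}\label{sec:disc}

The first phase transition is easy, and we treat it essentially as in \cite{JKRS}. For the second, the proof in \cite{JKRS} has four substantial parts: uniqueness of $2$-balls, uniqueness of $3$-balls, a switching argument which relies on the latter, and a theorem on reconstruction from $2$-balls which is used for larger $p$. We replace these with two arguments.

The first gives reconstruction. Delete a small set $X$ of vertices and sort the rest by their degrees \emph{in $G-X$}. The numbers of edges from the vertices of $X$ to these classes are independent binomials, so two vertices of $X$ are unlikely to have the same counts. Comparing vertices by such counts goes back to Czajka and Pandurangan~\cite{CP}, and degree classes of a vertex-deleted graph are used in \cite{GRS}. We choose $X$ so that an isomorphism between two balls forces the counts to agree \emph{exactly}, which leaves no error terms to control. For $r=3$, the set $X$ consists of the two roots. For $r\ge4$, it consists of two disjoint trees with at least $\log n$ leaves each, and we take a union bound over the trees. A union bound of a similar kind was used by Linial and Mosheiff~\cite{LM} to rule out automorphisms of the $2$-core.

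The second argument gives non-reconstructibility at radius $3$: below the threshold there are too few typical collections of $3$-balls to account for the typical graphs. Gaudio and Mossel~\cite{GM} used this method at radii $1$ and $2$. We combine it with the count of degree multisets that underlies the switching argument of \cite{JKRS}, and find that it reaches the correct order at radius $3$.

Throughout, $G\in\Gnp$ unless stated otherwise, $n$ is large, logarithms are natural, and $\Delta$ is the maximum degree of $G$. We write
\[
d=np\qquad\text{and, when } d>1,\qquad f=\sqrt{d\log^3d}.
\]
By passing to subsequences, we may treat different ranges of $p$ separately. Note that an $r$-reconstructible graph is also $(r+1)$-reconstructible. The $h$-ball of a vertex is \emph{unique} if no other vertex of the graph has an isomorphic $h$-ball.

To assemble a graph from unique balls we use the overlap method of Mossel and Ross~\cite{MR}. The version below, which tolerates small clusters of unidentified vertices, is implicit in \cite{JKRS}.

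\begin{lemma}\label{lem:overlap}
Let $h,t\ge1$ be integers and let $r\ge h+t$. Let $G$ be any graph, and let $U$ be a set of vertices whose $h$-balls are unique. If each component of $G-U$ has at most $t$ vertices, then $G$ is $r$-reconstructible.
\end{lemma}

\begin{proof}
Let $H$ have the same $r$-balls as $G$. After relabelling $H$, we have an isomorphism $\psi_v:N_r^G(v)\to N_r^H(v)$ for each $v$. If $w$ is within distance $t$ of $v$ in $G$, then its $h$-ball lies inside $N_r^G(v)$, so $N_h^G(w)\simeq N_h^H(\psi_v(w))\simeq N_h^G(\psi_v(w))$. For such $w$, uniqueness gives
\begin{equation}\label{eq:fix}
\psi_v(w)=w\quad\text{whenever $w\in U$ or $\psi_v(w)\in U$.}
\end{equation}
Applying this to the neighbours of each $v\in U$ shows that $G[U]=H[U]$.

Call two components of $G-U$ or $H-U$ \emph{equivalent} if some isomorphism between them preserves each vertex's set of neighbours in $U$. Let $v\notin U$, and let $C$ be its component in $G-U$. The vertices of $C$ and their neighbours are all within distance $t$ of $v$. So, by \eqref{eq:fix}, $\psi_v(C)$ is the component of $v$ in $H-U$, and it is equivalent to $C$. Each equivalence class therefore covers the same vertices in $G-U$ as in $H-U$, and so contains equally many components of each. Pairing them off extends the identity on $U$ to an isomorphism from $G$ to $H$.
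\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:4}(iii) in \cite{JKRS} uses a uniqueness lemma for $3$-balls which assumes $d\ge\log^{2/3}n$. When $r$ is much larger than $\log^{1/3}n$, the theorem allows smaller values of $d$. Our replacement, Lemma~\ref{lem:uniqcore}, lets $d$ tend to infinity arbitrarily slowly.
\end{remark}

\subsection{Useful facts}

Apart from the inequalities of Markov and Chebyshev, we use three textbook estimates.

\begin{fact}[Chernoff bounds; see {\cite[Theorem 2.1]{JLR}}]\label{f:chernoff}
If $Y$ is binomial with mean $\mu$ and $a>0$, then
\[
\bP(Y\ge\mu+a)\le e^{-a^2/(2\mu+a)}\qquad\text{and}\qquad\bP(Y\le\mu-a)\le e^{-a^2/(2\mu)}.
\]
Taking $a=d+6\log n$ shows that $\Delta\le2d+6\log n$ with high probability.
\end{fact}

\begin{fact}[de Moivre--Laplace; see {\cite[Chapter 1]{Bol}}]\label{f:local}
If $Y$ is binomial with mean $\mu$ and variance $\sigma^2\to\infty$, then
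\[
\bP(Y=k)=\frac{1+o(1)}{\sigma\sqrt{2\pi}}\,e^{-(k-\mu)^2/(2\sigma^2)}
\]
uniformly over integers $k$ with $|k-\mu|\le\sigma^{5/4}$. The mode is within $1$ of $\mu$, so for large $\sigma$ no value has probability greater than $1/(2\sigma)$.
\end{fact}

\begin{fact}[Cayley's formula]\label{f:trees}
If $d\ge1$, the expected number of $s$-vertex trees contained in $G$ is $\binom ns s^{s-2}p^{s-1}\le n(ed)^s$.
\end{fact}

\section{Reconstruction from \texorpdfstring{$r$}{r}-balls}\label{sec:main}

We begin with two lemmas that locate the first phase transition.

\begin{lemma}\label{lem:sparse}
If $p=o(n^{-\frac{2r+1}{2r}})$, then with high probability $G$ is $r$-reconstructible.
\end{lemma}

\begin{proof}
The expected number of paths with $2r$ edges is at most $n^{2r+1}p^{2r}=o(1)$, so assume that $G$ has none. Let $H$ have the same $r$-balls as $G$. Such a path lies in the $r$-ball of its middle vertex, so $H$ has none either. Each component of $G$ or $H$ is therefore an $r$-ball, rooted at the centre of any of its spanning trees. It follows that a ball with the largest number of vertices is a whole component, both in $G$ and in $H$. Deleting this component from both leaves two graphs with the same $r$-balls, and $G\simeq H$ by induction.
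\end{proof}

\begin{lemma}\label{lem:paths}
If $1\le r=o(\log n)$, $p=\omega(n^{-\frac{2r+1}{2r}})$ and $d\le\frac{\log n}{4r}$, then with high probability $G$ is not $r$-reconstructible.
\end{lemma}

\begin{proof}
Let $k=2r+1\le3r$, and let $Y$ count the components that are paths on $k$ vertices. As $k^2=o(n)$ and $knp^2=o(1)$,
\[
\E Y\ge\tfrac12(n-k)^kp^{2r}(1-p)^{kn}\ge\left(\tfrac12-o(1)\right)nd^{2r}e^{-3rd}.
\]
The quantity $nd^{2r}e^{-3rd}$ is at least $(n^{1/(2r)}d\,e^{-3/2})^{2r}$ if $d\le1$, and at least $n^{1/4}$ if $d\ge1$. Hence $\E Y\to\infty$. Distinct components are disjoint, so
\[
\E[Y(Y-1)]\le(1-p)^{-k^2}(\E Y)^2=(1+o(1))(\E Y)^2,
\]
and $Y\ge2$ with high probability by Chebyshev's inequality.

Replace two of these components with paths on $2r$ and $2r+2$ vertices. This changes the isomorphism class of $G$, but not its $r$-balls. Indeed, in a path on $s\ge2r$ vertices, the balls of the first $r$ and last $r$ vertices do not depend on $s$, and each of the other $s-2r$ balls is a $k$-vertex path rooted at its middle.
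\end{proof}

For $r\ge4$ we shall apply Lemma~\ref{lem:overlap} to the \emph{core} of $G$. This is the set $K$ of vertices that remain when we repeatedly delete a vertex whose current degree is less than $d/4$. The next lemma is of a familiar type (compare \cite{AK}); stopping when a large cluster first appears is a device from bootstrap percolation~\cite{AL}.

\begin{lemma}\label{lem:core}
If $r=o(\log n)$ and $100\frac{\log n}r\le d\le\log^2n$, then with high probability each component of $G-K$ has at most $r/4$ vertices.
\end{lemma}

\begin{proof}
Note that $d\to\infty$, and assume that $\Delta\le2d+6\log n$. If the conclusion fails, stop the deletions when the deleted vertices first induce a component $S$ with $s>r/4$ vertices. The last deletion merged at most $\Delta$ earlier components, so $s\le1+\Delta r/4\le n/2$. The neighbours of $S$ outside $S$ have not yet been deleted, so each vertex of $S$ has fewer than $d/4$ of them.

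For a fixed set of $s\le n/2$ vertices, this last event has probability at most $e^{-ds/16}$ by Fact~\ref{f:chernoff}, and is independent of the edges inside the set. By Fact~\ref{f:trees}, the probability that such an $S$ exists is at most
\[
\sum_{s>r/4}n\left(ed\,e^{-d/16}\right)^s\le\sum_{s>r/4}ne^{-ds/20}\le2ne^{-dr/80}\le2n^{-1/4}.\qedhere
\]
\end{proof}

The remaining three lemmas are proved in Section~\ref{sec:props}.

\begin{lemma}\label{lem:uniq2}
If $1000\frac{\log^2n}{(\log\log n)^3}\le d\le\sqrt n\log n$, then with high probability all $2$-balls of $G$ are unique.
\end{lemma}

\begin{lemma}\label{lem:uniqcore}
Suppose that $d\to\infty$ and $d\le\log^2n$. Let $m=\lfloor d/5\rfloor$, and let $j$ be the least positive integer with $m^j\ge\log n$. Then with high probability the $(j+2)$-ball of every vertex of $K$ is unique in $G$.
\end{lemma}

\begin{lemma}\label{lem:count}
If $\frac{\log n}{12}\le d\le10^{-6}\frac{\log^2n}{(\log\log n)^3}$, then with high probability $G$ is not $3$-reconstructible.
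\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:3}]
Part (i) is Lemma~\ref{lem:sparse}, and Lemmas~\ref{lem:paths} and~\ref{lem:count} together cover part (ii). In part (iii), if $d\le\sqrt n\log n$ we use Lemma~\ref{lem:uniq2} and apply Lemma~\ref{lem:overlap} with $U=V(G)$, $h=2$ and $t=1$. For larger $d$, the probability that some two vertices have no common neighbour is at most $n^2(1-p^2)^{n-2}=o(1)$. So with high probability each $3$-ball contains all $n$ vertices, and determines $G$ by itself.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:4}]
Parts (i) and (ii) are Lemmas~\ref{lem:sparse} and~\ref{lem:paths}. In part (iii) we have $d\to\infty$, and by Theorem~\ref{thm:3}(iii) we may assume that $d\le\log^2n$. Let $t=\lfloor r/4\rfloor\ge r/8$, and take $m$ and $j$ as in Lemma~\ref{lem:uniqcore}. Since $m^t\ge mt\ge dr/48\ge\log n$, we have $j\le t$, and so $(j+2)+t\le4t\le r$. By Lemmas~\ref{lem:core} and~\ref{lem:uniqcore}, with high probability Lemma~\ref{lem:overlap} applies with $U=K$ and $h=j+2$.
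\end{proof}

\section{Properties of random graphs}\label{sec:props}

We prove the main estimate in Section~\ref{sec:profiles}, and deduce the two uniqueness lemmas from it in Sections~\ref{sec:u2} and~\ref{sec:ucore}. Section~\ref{sec:count} contains the counting argument.

\subsection{Degree profiles}\label{sec:profiles}

For $X\subseteq V(G)$ and $u\in X$, the \emph{profile} of $u$ is the multiset
\[
D_X(u)=\{\deg_{G-X}(z): z\notin X,\ uz\in E(G)\}.
\]
Let $I$ be the set of integers within $\frac14\sqrt{d\log d}$ of $d$. Call a graph \emph{spread} if, for every $k\in I$, it has at least $nd^{-3/5}$ vertices of degree $k$.

\begin{lemma}\label{lem:profile}
Suppose that $d\to\infty$ and $d\le\sqrt n\log n$.
\begin{enumerate}[label=(\roman*)]
\item With high probability, $G-X$ is spread for every set $X$ of at most $n^{1/10}$ vertices.
\item Fix a set $X$ and distinct vertices $u_1,v_1,\dots,u_\ell,v_\ell\in X$. Condition on $G[X]$ and $G-X$, and suppose that $G-X$ is spread. Then the probability that $D_X(u_i)=D_X(v_i)$ for all $i$ is at most $e^{-\ell f/15}$.
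\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $k\in I$, let $W_k$ count the vertices of degree $k$ in $G$. By Fact~\ref{f:local},
\[
\E W_k\ge nd^{-1/2-1/32-o(1)}\ge3nd^{-3/5}.
\]
Let $b$ be the mass function of $\Bin(n-2,p)$, so that $b\le d^{-1/2}$ everywhere. Once we know whether $uv$ is an edge, the events $\deg(u)=k$ and $\deg(v)=k$ are independent, with common probability $b(k-1)$ or $b(k)$. Their covariance is therefore
\[
p(1-p)\big(b(k-1)-b(k)\big)^2\le p/d=1/n,
\]
and $\Var W_k\le2n$. By Chebyshev's inequality, the probability that $W_k<2nd^{-3/5}$ for some $k\in I$ is at most $2|I|d^{6/5}/n\le d^{9/5}/n=o(1)$. Finally, deleting $X$ removes or changes the degree of at most $n^{1/10}(\Delta+1)$ vertices. With high probability this is at most $n^{3/5+o(1)}$, whereas $nd^{-3/5}\ge n^{7/10-o(1)}$.

(ii) For $u\in X$ and $k\in I$, let $Y_{u,k}$ be the multiplicity of $k$ in $D_X(u)$. Under the conditioning, these variables count edges in disjoint sets of unexposed pairs. They are thus independent binomials, each with variance at least $(1-p)d^{2/5}$. By Fact~\ref{f:local}, each of the $\ell|I|$ independent events $Y_{u_i,k}=Y_{v_i,k}$ has probability at most $d^{-1/5}$. Since $|I|\ge\frac13\sqrt{d\log d}$, they all occur with probability at most $d^{-\ell|I|/5}\le e^{-\ell f/15}$.
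\end{proof}

\subsection{Uniqueness of 2-balls}\label{sec:u2}

\begin{proof}[Proof of Lemma~\ref{lem:uniq2}]
Suppose that distinct vertices $x$ and $y$ have isomorphic $2$-balls, and let $X=\{x,y\}$. The neighbours of $x$ and the neighbours of $y$ have the same multiset of degrees in $G$. Cancel the entries coming from common neighbours. If $xy$ is an edge, cancel also the equal entries $\deg(y)$ and $\deg(x)$. Each remaining entry comes from a vertex outside $X$ whose degree drops by exactly one when $X$ is deleted. Common neighbours contribute equally to the two profiles, so we conclude that $D_X(x)=D_X(y)$.

Since $\log d\ge\log\log n$, we have $f\ge31\log n$. By Lemma~\ref{lem:profile} with $\ell=1$, the probability that any such pair exists is at most $o(1)+n^2e^{-f/15}=o(1)$.
\end{proof}

\subsection{Uniqueness of balls around core vertices}\label{sec:ucore}

\begin{proof}[Proof of Lemma~\ref{lem:uniqcore}]
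Let $h=j+2=O(\log\log n)$ and $\ell=m^j$, so that $\log n\le\ell\le m\log n\le\log^3n$. A \emph{full tree} is a rooted tree of depth $j$ in which each vertex of depth less than $j$ has $m$ children. It has $\ell$ leaves and at most $2\ell$ vertices. A \emph{matched pair} consists of vertex-disjoint full trees $T,T'\subseteq G$ and a rooted isomorphism $\phi:T\to T'$ such that
\[
D_X(w)=D_X(\phi(w))\quad\text{for every leaf $w$ of $T$, where } X=V(T)\cup V(T').
\]

\begin{claim}\label{cl:none}
With high probability, $G$ has no matched pair, and each $(3h+1)$-ball of $G$ contains at most one cycle.
\end{claim}

\begin{proof}
By Lemma~\ref{lem:profile}(i), we need only exclude matched pairs for which $G-X$ is spread. If a full tree has $q\le2\ell$ vertices, then by Lemma~\ref{lem:profile}(ii) the expected number of these is at most
\[
n^{2q}p^{2q-2}e^{-\ell f/15}\le n^2\left(d^4e^{-f/15}\right)^\ell\le n^2e^{-3\ell}\le1/n.
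\]

If a $(3h+1)$-ball contains two cycles, it has two edges outside a breadth-first search tree. Joining their ends to the root gives a tree on $s\le12h+5$ vertices which spans two further edges. By Fact~\ref{f:trees}, the expected number of such subgraphs is at most $\sum_{s\le12h+5}n(ed)^ss^4p^2=n^{-1+o(1)}$.
\end{proof}

Assume that $G$ is as in Claim~\ref{cl:none}. Suppose that $x\in K$, that $y\ne x$, and that $\phi:N_h^G(x)\to N_h^G(y)$ is an isomorphism. We reach a contradiction by finding a matched pair.

Let $Z$ be the subgraph of $G$ induced on the union of the two balls. Either $Z$ is their disjoint union, or it lies in the $(3h+1)$-ball of $x$. In both cases $e(Z)\le|Z|$. Each component $C$ of $Z-\{x,y\}$ sends some number $a(C)\ge1$ of edges to $\{x,y\}$. Call $C$ \emph{pendant} if it is a tree and $a(C)=1$. Counting the edges of $Z$ gives
\[
\mathbf 1_{\{xy\in E(G)\}}+\sum_C\big(e(C)+a(C)-|C|\big)=e(Z)-|Z|+2\le2.
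\]
The term for $C$ is zero if $C$ is pendant. Otherwise it is at least $\max\{1,a(C)-1\}\ge a(C)/2$. So there are at most four pairs $(v,u)$ in which $v\in\{x,y\}$ and $u$ is a neighbour of $v$ lying in no pendant component. As $x$ has at least $d/4\ge m+4$ neighbours in $K$, we can choose $m$ of them, $u_1,\dots,u_m$, so that every $u_i$ and every $\phi(u_i)$ lies in a pendant component. These $2m$ components are distinct, since each has only one edge to $\{x,y\}$. We view them as trees hanging from $x$ and $y$.

A vertex at depth less than $h$ in one of these components has all its neighbours in $Z$, so its neighbours in $G$ are just its parent and its children. If it belongs to $K$, then it has at least $m$ children in $K$. We can therefore grow a full tree $T$ with root $x$ and first level $u_1,\dots,u_m$. Its image $T'=\phi(T)$ lies in the union of $y$ and the components of the $\phi(u_i)$, and so is disjoint from $T$.

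Let $X=V(T)\cup V(T')$, and let $w$ be a leaf of $T$ or $T'$. The neighbours of $w$ outside $X$ are its children in its pendant component. They have depth $j+1<h$, and each has $w$ as its only neighbour in $X$. Hence
\[
D_X(w)=\{\deg_G(z)-1: z\text{ is a child of }w\}.
\]
For a leaf $w$ of $T$, the map $\phi$ takes the children of $w$ bijectively to those of $\phi(w)$. It also preserves their degrees, because they are within distance $h-1$ of $x$. So $D_X(w)=D_X(\phi(w))$, and we have found a matched pair.
\end{proof}

\subsection{Counting collections of 3-balls}\label{sec:count}

A typical $3$-ball is a tree with about $d$ branches, each having one of $e^{O(f)}$ shapes. This allows $e^{O(fdn)}$ collections of balls, against roughly $n^{dn/2}$ typical graphs, which is too few when $f$ is a small multiple of $\log n$. It remains to check that the atypical balls contribute little.

\begin{proof}[Proof of Lemma~\ref{lem:count}]
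Write $L=\log n$. Since $\log d\le2\log\log n$, we have $f\le\sqrt8\cdot10^{-3}L\le L/320$. Let $J$ be the set of integers within $9\sqrt{d\log d}$ of $d$. Call a vertex \emph{exceptional} if its degree is not in $J$ or it lies on a cycle of length at most $7$. By Fact~\ref{f:chernoff} with $a=8\sqrt{d\log d}$, the expected number of exceptional vertices is at most
\[
2nd^{-64/3}+\sum_{k=3}^7d^k=O(nL^{-21}).
\]
Call a graph on $[n]$ \emph{typical} if it has at least $dn/3$ edges, maximum degree at most $L^2$, and at most $nL^{-20}$ exceptional vertices. By Fact~\ref{f:chernoff} and Markov's inequality, $G$ is typical with high probability.

The \emph{list} of a graph on $[n]$ records, for each vertex in turn, the isomorphism class of its $3$-ball. We bound the number of lists of typical graphs. In such a graph each $3$-ball has at most $2L^6$ vertices. So at most $2nL^{-14}$ of the balls contain an exceptional vertex, and there are $e^{O(L^{12})}$ possibilities for each of these.

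Every other ball is a tree whose vertices at depths $0$, $1$ and $2$ have degrees in $J$, and in particular at most $2d$. To describe it, we specify, for each child $u$ of the root and each $k\in J$, how many children of $u$ have degree $k$. As $|J|\le19\sqrt{d\log d}$, the number of possibilities for such a ball is at most
\[
\left(1+(2d+1)^{|J|}\right)^{2d}\le e^{40fd}\le n^{d/8}.
\]
There are at most $2^n$ ways to decide which balls are of which kind, so the number of lists of typical graphs is at most
\[
2^n\cdot e^{O(nL^{-2})}\cdot n^{dn/8}=n^{(1/8+o(1))dn}.
\]

Two $3$-reconstructible graphs with the same list are isomorphic, so each list arises from at most $n!=n^{o(dn)}$ of them. Each typical graph has probability at most $p^{dn/3}=n^{-(1/3-o(1))dn}$. Therefore
\[
\bP(G\text{ is typical and $3$-reconstructible})\le n^{(1/8-1/3+o(1))dn}=o(1).\qedhere
\]
\end{proof}

\end{document}
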